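\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{char}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[An elementary proof of log-concavity of parabolic Verma characters]
{Log-concavity of characters of parabolic Verma modules:\\
an elementary proof}
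\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2025, Khare--Matherne--St.~Dizier proved that every parabolic Verma
character over $\mathfrak{sl}_{n+1}(\C)$ becomes Lorentzian when it is
shifted and normalized. Their argument has two substantial inputs: the
Lorentzianity of normalized Schur polynomials, which comes from Hodge
theory, and the Br\"and\'en--Huh theorem on products of denormalized
Lorentzian polynomials.

In this note we prove their theorem without either input. The eigenvalue
condition is checked by a direct induction on quadratic forms. It uses the
recursion for complete symmetric polynomials, and its main step is to
complete a square. Schur polynomials are covered as a special case.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This note concerns the log-concavity of weight multiplicities in type $A$.
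Its starting point is the work of Huh--Matherne--M\'esz\'aros--St.~Dizier,
who found two families of $\mathfrak{sl}_{n+1}(\C)$-modules with Lorentzian
normalized shifted characters \cite[Theorem~3 and Proposition~13]{HMMS}:
\begin{enumerate}
\item the finite-dimensional simple modules, whose characters are Schur
polynomials;
\item the Verma modules, whose characters record the Kostant partition
function.
\end{enumerate}
Khare--Matherne--St.~Dizier \cite[Theorem~1.5]{KMS} extended both results
to all \textit{parabolic Verma modules} $M(\lambda,J)$. Their theorem has
since been used by Leake--Mohammadi Yekta \cite{LY} to bound weight
multiplicities.

The proof in \cite{KMS} factors the character into Schur polynomials and
geometric series, truncates the series, and applies~(1) together with the
product theorem \cite[Corollary~3.8]{BH}. Most of its depth lies in~(1).
That result was proved in \cite{HMMS} by means of irreducible degeneracy
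loci, and then by Ross--Toma \cite{RT} by means of nef vector bundles. A
recent proof by Larson--Stapledon \cite{LS} replaces varieties by algebras
with the K\"ahler package. All three draw on the theory of Hodge--Riemann
relations.

Our aim is to prove the theorem of \cite{KMS}, including its special
case~(1), by a short argument in linear algebra. We begin with notation.

\begin{definition}
Let $\N = \{0,1,2,\dots\}$ and $[k] = \{1,\dots,k\}$, and let
$\eps_1,\eps_2,\dots$ denote coordinate vectors. For an integer vector
$\mu$ put $|\mu| = \sum_i \mu_i$ and $x^\mu = \prod_i x_i^{\mu_i}$; if
$\mu \in \N^k$, also put $\mu! = \prod_i \mu_i!$. The
\textit{normalization} of a Laurent series is
\[
N\Big( \sum_{\mu\in\Z^k} c_\mu x^\mu \Big) :=
\sum_{\mu\in\N^k} c_\mu \frac{x^\mu}{\mu!}.
\]
\end{definition}

\subsection{Lorentzian polynomials}

\begin{definition}[\cite{BH}]\label{Dlor}
A homogeneous $P\in\R[x_1,\dots,x_k]$ of degree $d$ is \textit{Lorentzian}
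if:
\begin{enumerate}
\item its coefficients are nonnegative;
\item its support $S$ is M-convex: whenever $\alpha,\beta\in S$ and
$\alpha_i>\beta_i$, some $j$ satisfies $\alpha_j<\beta_j$ and
$\alpha-\eps_i+\eps_j\in S$;
\item for all $\nu\in\N^k$ with $|\nu|=d-2$, the Hessian of
$\partial^\nu P$ has at most one positive eigenvalue.
\end{enumerate}
The zero polynomial counts as Lorentzian.
\end{definition}

Conditions (1) and (2) are automatic if every monomial of degree $d$ has a
positive coefficient. We quote two foundational facts.

\begin{theorem}\label{TBH}
Fix the degree and the number $k$ of variables.
\begin{enumerate}
\item \cite[Theorem~2.25]{BH} A coefficientwise limit of Lorentzian
polynomials is Lorentzian.
\item \cite[Theorem~2.30]{BH} A nonzero Lorentzian polynomial is
log-concave on $\R_{>0}^k$.
\end{enumerate}
\end{theorem}

Neither fact is needed for the eigenvalue condition. The first only carries
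M-convexity to a limit, and the second only yields the continuous
consequence below, as it does in \cite{KMS}.

\subsection{Main results}

From now on $k=n+1$. The weights of $M(\lambda,J)$ lie in $\lambda+L$,
where $L=\{\beta\in\Z^k : |\beta|=0\}$ is the root lattice. Since $\lambda$
need not be integral, we measure exponents from $\lambda$, as in
\cite{HMMS}:
\[
\ch M(\lambda,J) := \sum_{\beta\in L} \dim M(\lambda,J)_{\lambda+\beta}\,
x^\beta .
\]
Any other way to write the character as a Laurent series differs from this
one by a monomial factor. We allow all shifts $\delta\in\Z^k$, so the
choice does not matter.

\begin{theorem}[{\cite[Theorem~1.5]{KMS}}]\label{T1}
Let $n>0$, and let $M(\lambda,J)$ be any parabolic Verma module over
$\mathfrak{sl}_{n+1}(\C)$. Then $N(x^\delta\cdot\ch M(\lambda,J))$ is
Lorentzian for every $\delta\in\Z^{n+1}$. Hence:
\begin{enumerate}
\item this polynomial is zero or is log-concave on $\R_{>0}^{n+1}$;
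\item for all weights $\mu\in\mathfrak{h}^*$ and all $i,j\in[n+1]$,
\[
(\dim M(\lambda,J)_\mu)^2 \geq
\dim M(\lambda,J)_{\mu+\eps_i-\eps_j}\cdot
\dim M(\lambda,J)_{\mu-\eps_i+\eps_j}.
\]
\end{enumerate}
\end{theorem}

The Hessians in question turn out to be matrices of Kostka numbers. We
enlarge them by one variable $y_r$ for each row of the partition, whose
role is to remove a box from row $r$. Each enlarged form is then a pullback
of an earlier form or a sum of two simpler ones. Such sums are controlled
by the identity
\begin{equation}\label{Esquare}
a(v-tb)^2 + b(v+ta)^2 = (a+b)v^2 + t^2ab(a+b).
\end{equation}

Several ingredients have precedents. Passing a signature condition from
summands to their sum is the strategy of the Bochner method of
Shenfeld--van Handel \cite{SvH}, the combinatorial atlas of Chan--Pak
\cite{CP}, and the works \cite{ALOV,BH,BL}. Our Lemma~\ref{Lsum} is a
two-term statement of this kind. The recursion we use is that of flagged
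Schur functions, see Wachs \cite{Wachs}, and the variables $y_r$ are
modeled on the Chern roots in the Kempf--Laksov construction \cite{KL}.
The stabilization in Lemma~\ref{Lstable} is folklore. The contribution of
this note is the induction in Section~\ref{Sforms}, which assumes no result
from these sources.

\subsection*{Organization}

Section~\ref{Spvm} recalls parabolic Verma modules and identifies their
weight multiplicities with Kostka numbers. Section~\ref{Sforms} carries out
the induction and deduces Theorem~\ref{T1}.

\section{Background on parabolic Verma modules and Kostka
numbers}\label{Spvm}

\subsection{Parabolic Verma modules and finite-dimensional modules}

Write $\mathfrak{sl}_k(\C)=\mathfrak{n}^-\oplus\mathfrak{h}\oplus
\mathfrak{n}^+$, and identify $\mathfrak{h}^*$ with $\C^k/\C(1,\dots,1)$.
For $i\in[n]$, the matrix unit $f_i=E_{i+1,i}\in\mathfrak{n}^-$ has weight
$-\alpha_i$, where $\alpha_i=\eps_i-\eps_{i+1}$. The Verma module
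$M(\lambda)$ is free of rank one over $U\mathfrak{n}^-$, on a vector
$m_\lambda$ of weight $\lambda$.

Suppose $J\subseteq[n]$ and $\lambda_i-\lambda_{i+1}\in\N$ for all
$i\in J$. The \textit{parabolic Verma module} $M(\lambda,J)$ is the
quotient of $M(\lambda)$ by the submodule generated by the vectors
$f_i^{\lambda_i-\lambda_{i+1}+1}m_\lambda$, $i\in J$. These vectors are
killed by $\mathfrak{n}^+$ \cite[\S1.4]{Hum}, so up to a shift of weights
by $\lambda$,
\begin{equation}\label{Epres}
M(\lambda,J)\cong U\mathfrak{n}^- \Big/
\sum_{i\in J} U\mathfrak{n}^- f_i^{\lambda_i-\lambda_{i+1}+1}.
\end{equation}

For a partition $\kappa\in\N^k$, the module $M(\kappa,[n])$ is the
finite-dimensional simple module $V(\kappa)$ \cite[\S2.6]{Hum}. If
$\mu\in\N^k$ and $|\mu|=|\kappa|$, then $\dim V(\kappa)_\mu$ is the Kostka
number $K_{\kappa\mu}$, the coefficient of $x^\mu$ in the Schur polynomial
$s_\kappa(x)$.

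Let $h_j$ be the complete symmetric polynomial of degree $j$, with $h_0=1$
and $h_j=0$ for $j<0$. Put $y=(y_1,\dots,y_k)$, $\rho=(k-1,\dots,1,0)$, and
$A_\gamma=\sum_{w\in S_k}\sgn(w)y^{w\gamma}$. The classical formulas
$h_{\mu_1}\cdots h_{\mu_k}=\sum_\kappa K_{\kappa\mu}s_\kappa$ and
$A_\rho s_\kappa=A_{\kappa+\rho}$ \cite[\S6.1]{Fulton} give
\begin{equation}\label{Ekostka}
K_{\kappa\mu}=\text{the coefficient of } y^{\kappa+\rho} \text{ in }
A_\rho\, h_{\mu_1}(y)\cdots h_{\mu_k}(y).
\end{equation}

\subsection{From parabolic Verma modules to Kostka numbers}

\begin{lemma}\label{Lstable}
Given $M(\lambda,J)$ and $\delta\in\Z^k$, there is a partition
$\kappa\in\N^k$ such that $\eta:=\kappa-\delta$ lies in $\N^k$ and
\begin{equation}\label{Estable}
N(x^\delta\cdot\ch M(\lambda,J)) =
\sum_{\mu\in\N^k,\ |\mu|=|\delta|} K_{\kappa,\,\mu+\eta}\,
\frac{x^\mu}{\mu!}.
\end{equation}
\end{lemma}

\begin{proof}
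For $\mu$ as in the sum, the coefficient of $x^\mu/\mu!$ on the left is
$\dim M(\lambda,J)_{\lambda+\mu-\delta}$. There are finitely many such
$\mu$. Write each $\delta-\mu$ as $\sum_i b_i\alpha_i$, and choose $B\in\N$
larger than all the $b_i$ that occur and all the $\delta_i$. Define
$\kappa$ by
\[
\kappa_k=B,\qquad
\kappa_i-\kappa_{i+1}=\lambda_i-\lambda_{i+1}\ \ (i\in J),\qquad
\kappa_i-\kappa_{i+1}=B\ \ (i\in[n]\setminus J).
\]
The presentations~\eqref{Epres} of $M(\lambda,J)$ and $V(\kappa)$ differ
only by the left ideals $U\mathfrak{n}^-f_i^{B+1}$ with $i\notin J$, and
these ideals are zero in weight $\mu-\delta$. Thus
$\dim M(\lambda,J)_{\lambda+\mu-\delta}
=\dim V(\kappa)_{\kappa+\mu-\delta}=K_{\kappa,\,\mu+\eta}$.
\end{proof}

\section{Lorentzianity of normalized shifted characters, via quadratic
forms}\label{Sforms}

\subsection{Sums of hyperbolic forms}

Call a quadratic form $Q$ on a finite-dimensional real vector space
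\textit{hyperbolic} if it has at most one positive eigenvalue.
Equivalently, $Q\leq0$ on a subspace of codimension at most one. Hence if
$Q'$ is hyperbolic and $Q\leq Q'\circ T$ for a linear map $T$, then $Q$ is
hyperbolic. Also, if $Q$ is hyperbolic and $Q(p)>0$, then $Q(v)\leq0$ for
every $v$ that is $Q$-orthogonal to $p$; otherwise $p$ and $v$ would span a
positive definite plane.

\begin{lemma}\label{Lsum}
Let $C$ be a linear functional on a real polynomial ring in finitely many
variables. Let $a,b$ be linear forms, and put $p=a+b$. Suppose that
$C(ap^2)$, $C(bp^2)$ and $C(abp)$ are positive. If $v\mapsto C(av^2)$ and
$v\mapsto C(bv^2)$ are hyperbolic on the space of linear forms, then so is
$v\mapsto C(pv^2)$.
\end{lemma}

\begin{proof}
Let $v$ lie in the hyperplane $C(p^2v)=0$, and set $t=C(apv)/C(abp)$. Then
\[
C(ap(v-tb))=0,\qquad C(bp(v+ta))=C(bpv)+C(apv)=0.
\]
So $v-tb$ is orthogonal to $p$ for the first form, and $v+ta$ is orthogonal
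to $p$ for the second. By~\eqref{Esquare},
\[
C(pv^2)=C(a(v-tb)^2)+C(b(v+ta)^2)-t^2C(abp)\leq0. \qedhere
\]
\end{proof}

\subsection{Perturbed Kostka numbers}

Lemma~\ref{Lsum} requires strict positivity, whereas Kostka numbers can
vanish. We therefore perturb the factor $A_\rho$ in~\eqref{Ekostka}. Let
\[
\D:=\{\kappa\in\Z^k:\kappa_1\geq\cdots\geq\kappa_k\},
\]
where negative entries are allowed. Fix $0<q\leq\frac12$, and set
\begin{equation}\label{EF}
F(\kappa):=\prod_{i=1}^k 2^{-i\kappa_i}\,q^{\kappa_i^2},
\qquad\kappa\in\D.
\end{equation}
Extend $F$ to $\Z^k$ as an alternating function of $\kappa+\rho$. That is,
$F(w(\kappa+\rho)-\rho)=\sgn(w)F(\kappa)$ for $w\in S_k$, and $F(\kappa)=0$
if $\kappa+\rho$ has a repeated entry.

For $\kappa\in\Z^k$, define a linear functional on $\R[y]$ by
$\br{y^\alpha}_\kappa:=F(\kappa-\alpha)$. For $m\geq1$ and $r\in[k]$,
extend it linearly to $\R[x_1^{\pm1},\dots,x_m^{\pm1},y]$ by
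\[
\br{x^\mu y^\alpha}^{m,r}_\kappa :=
\br{\,h_{\mu_1}(y)\cdots h_{\mu_{m-1}}(y)\,
h_{\mu_m}(y_r,\dots,y_k)\,y^\alpha\,}_\kappa .
\]
When $m=0$ we take $r=1$ and $\br{\cdot}^{0,1}_\kappa:=\br{\cdot}_\kappa$.

As $q\to0$, we have $F(0)=1$ while $F\to0$ on $\D\setminus\{0\}$. So for
each $\gamma\in\Z^k$, the value $F(\gamma)$ tends to the coefficient of
$y^{\gamma+\rho}$ in $A_\rho$. For $\kappa,\mu$ as in~\eqref{Ekostka}, it
follows that
\begin{equation}\label{Elimit}
\lim_{q\to0}\,\br{x^\mu}^{k,1}_\kappa=K_{\kappa\mu}.
\end{equation}

These functionals obey four rules, with $m\geq1$ in the second and third:
\begin{align}
\br{y_ig}^{m,r}_\kappa &= \br{g}^{m,r}_{\kappa-\eps_i}
&&\text{for all } i\in[k]; \tag{R1}\label{R1}\\
\br{(x_m-y_r)g}^{m,r}_\kappa &= \br{x_mg}^{m,r+1}_\kappa
&&\text{if } r<k; \tag{R2}\label{R2}\\
\br{g}^{m,k}_\kappa &= \br{g|_{x_m=y_k}}^{m-1,1}_\kappa
&&\text{if $g$ is a polynomial}; \tag{R3}\label{R3}\\
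\br{y_ig}^{m,r}_\kappa &= 0
&&\text{if $r\leq i<k$, $\kappa_i=\kappa_{i+1}$, and $\tau_ig=g$.}
\tag{R4}\label{R4}
\end{align}
Here $\tau_i$ is the transposition that exchanges $y_i$ and $y_{i+1}$.
Rule~\eqref{R1} is immediate. Rules \eqref{R2} and \eqref{R3} restate the
identities
\[
h_j(y_r,\dots,y_k)-y_rh_{j-1}(y_r,\dots,y_k)=h_j(y_{r+1},\dots,y_k)
\quad(j\in\Z),\qquad h_j(y_k)=y_k^j\quad(j\in\N).
\]
In~\eqref{R4}, the substituted polynomials $h_j$ are $\tau_i$-invariant
because $i\geq r$, so we may assume $g=\sum_\alpha g_\alpha y^\alpha\in
\R[y]$. The vector $\kappa-\eps_i+\rho$ has equal entries in positions $i$
and $i+1$. Exchanging the same two entries of $\alpha$ therefore shows that
$\sum_\alpha g_\alpha F(\kappa-\eps_i-\alpha)$ equals its own negative.

For $m\geq1$ and $r<k$, we will also use~\eqref{R2} in the form
\begin{equation}\label{Esplit}
\br{g}^{m,r}_\kappa=\br{g}^{m,r+1}_\kappa+\br{y_rx_m^{-1}g}^{m,r}_\kappa.
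\end{equation}

\subsection{The induction}

The next two statements are proved by lexicographic induction on
$(m,\,k-r,\,|\nu|)$, for all $\kappa\in\D$ at once.

\begin{lemma}\label{Lpos}
If $\kappa\in\D$ and $\nu\in\N^m$, then $\br{x^\nu}^{m,r}_\kappa>0$.
\end{lemma}

\begin{proof}
For $m=0$ this says $F(\kappa)>0$. Let $m\geq1$. If $r=k$, then \eqref{R3}
and \eqref{R1} reduce us to $m-1$, with $\kappa$ replaced by
$\kappa-\nu_m\eps_k\in\D$. If $r<k$, take $g=x^\nu$ in~\eqref{Esplit}. The
first term on the right is positive by induction. The second vanishes if
$\nu_m=0$, since $h_{-1}=0$, and also if $\kappa_r=\kappa_{r+1}$,
by~\eqref{R4}. Otherwise it equals
$\br{x^{\nu-\eps_m}}^{m,r}_{\kappa-\eps_r}$, which is positive by
induction.
\end{proof}

\begin{proposition}\label{Phyp}
If $\kappa\in\D$ and $\nu\in\N^m$, then
\[
Q^{m,r}_{\kappa,\nu}(v):=\br{x^\nu v^2}^{m,r}_\kappa
\]
is hyperbolic on the space of linear forms $v$ in
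$x_1,\dots,x_m,y_1,\dots,y_k$.
\end{proposition}

\begin{proof}
Write $Q=Q^{m,r}_{\kappa,\nu}$ and $\br{\cdot}=\br{\cdot}^{m,r}_\kappa$.

\smallskip\noindent\textbf{Case 1: $m=0$.}
Let $v=\sum_i v_iy_i$. Call $i$ \textit{tied} if $i\in[k-1]$ and
$\kappa_i=\kappa_{i+1}$, and let $R$ be the set of remaining indices in
$[k]$. If $i$ is tied, then \eqref{R4} gives
\[
\br{y_iy_j}=0\quad(j\neq i,i+1),\qquad \br{y_i^2}=-\br{y_iy_{i+1}}.
\]
The first equation, applied at $i+1$, shows that $\br{y_iy_{i+1}}=0$ if
$i+1$ is tied too. Therefore
\[
Q(v)=\sum_{i,j\in R}v_iv_j\br{y_iy_j}
+\sum_{j\in R,\ j-1\text{ tied}}(2v_{j-1}v_j-v_{j-1}^2)\br{y_{j-1}y_j}.
\]
Put $c_j=2^jq^{1-2\kappa_j}$. For $j\in R$, formula~\eqref{EF} gives
\[
\frac{\br{y_iy_j}}{F(\kappa)}=
\begin{cases}
c_ic_j, & \text{if } i\in R\setminus\{j\},\\
q^2c_j^2\ \text{ or }\ 0, & \text{if } i=j,\\
c_{j-1}c_j=\frac12c_j^2, & \text{if $i=j-1$ is tied}.
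\end{cases}
\]
Indeed, in these cases $\kappa-\eps_i-\eps_j\in\D$, except when $i=j<k$ and
$\kappa_j=\kappa_{j+1}+1$, and then $F(\kappa-2\eps_j)=0$. Since
$2v_{j-1}v_j-v_{j-1}^2\leq v_j^2$, we get
\[
\frac{Q(v)}{F(\kappa)}\leq\Big(\sum_{j\in R}c_jv_j\Big)^2
+\Big(q^2-1+\frac12\Big)\sum_{j\in R}c_j^2v_j^2
\leq\Big(\sum_{j\in R}c_jv_j\Big)^2 .
\]
So $Q$ is hyperbolic. In the remaining cases $m\geq1$.

\smallskip\noindent\textbf{Case 2: $r=k$.}
Let $\nu'=(\nu_1,\dots,\nu_{m-1})$. By \eqref{R3} and \eqref{R1},
\[
Q(v)=Q^{m-1,1}_{\kappa-\nu_m\eps_k,\,\nu'}(v|_{x_m=y_k}),
\]
which is hyperbolic by induction.

\smallskip\noindent\textbf{Case 3: $r<k$ and $\kappa_r=\kappa_{r+1}$.}
Write $v=u+ty_r$ with $\tau_ru=u$; then $u$ depends linearly on $v$.
Rule~\eqref{R4} gives $\br{x^\nu y_ru}=0$ and
$\br{x^\nu y_r^2}=-\br{x^\nu y_ry_{r+1}}$. It also kills the last term
of~\eqref{Esplit} for $g=x^\nu u^2$. Hence
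\[
Q(v)=Q^{m,r+1}_{\kappa,\nu}(u)-t^2\br{x^\nu y_ry_{r+1}}.
\]
If $\kappa-\eps_r-\eps_{r+1}\in\D$, the last bracket is positive by
\eqref{R1} and Lemma~\ref{Lpos}. If not, then $r+1<k$ and
$\kappa_{r+1}=\kappa_{r+2}$, and the bracket vanishes by~\eqref{R4} with
$i=r+1$. Thus $Q(v)\leq Q^{m,r+1}_{\kappa,\nu}(u)$, and $Q$ is hyperbolic
by induction.

\smallskip\noindent\textbf{Case 4: $r<k$ and $\kappa_r>\kappa_{r+1}$.}
Now $\kappa-\eps_r\in\D$. We apply Lemma~\ref{Lsum} with
\[
C(g)=\br{x^{\nu-\eps_m}g},\qquad a=y_r,\qquad b=x_m-y_r,\qquad p=x_m,
\]
so that $Q(v)=C(pv^2)$. By \eqref{R1} and \eqref{R2},
\[
C(ag)=\br{x^{\nu-\eps_m}g}^{m,r}_{\kappa-\eps_r},\qquad
C(bg)=\br{x^\nu g}^{m,r+1}_\kappa .
\]
So $C(bv^2)$ is hyperbolic by induction, as is $C(av^2)$ if $\nu_m>0$. If
$\nu_m=0$, then $C(av^2)$ vanishes on the hyperplane of forms $v$ not
involving $x_m$, so it is hyperbolic in this case too. Finally, the numbers
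\[
C(ap^2)=\br{x^{\nu+\eps_m}}^{m,r}_{\kappa-\eps_r},\qquad
C(bp^2)=\br{x^{\nu+2\eps_m}}^{m,r+1}_\kappa,\qquad
C(abp)=\br{x^{\nu+\eps_m}}^{m,r+1}_{\kappa-\eps_r}
\]
are positive by Lemma~\ref{Lpos}. Hence $Q$ is hyperbolic.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $|\delta|<0$, the polynomial is zero. Otherwise take $\kappa$ and $\eta$
from Lemma~\ref{Lstable}, and let
\[
P_q:=\sum_{\mu\in\N^k,\ |\mu|=|\delta|}
\br{x^{\mu+\eta}}^{k,1}_\kappa\,\frac{x^\mu}{\mu!}.
\]
All these coefficients are positive by Lemma~\ref{Lpos}. For $\nu\in\N^k$
with $|\nu|=|\delta|-2$, the Hessian of $\partial^\nu P_q$ has entries
$\br{x^{\nu+\eta}x_ix_j}^{k,1}_\kappa$. This is the matrix of
$Q^{k,1}_{\kappa,\,\nu+\eta}$ on the span of $x_1,\dots,x_k$, so it has at
most one positive eigenvalue by Proposition~\ref{Phyp}. Thus $P_q$ is
Lorentzian. By \eqref{Elimit} and \eqref{Estable},
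$P_q\to N(x^\delta\cdot\ch M(\lambda,J))$ as $q\to0$. By
Theorem~\ref{TBH}, the limit is Lorentzian and (1) holds.

In (2) we may assume that $i\neq j$. We may also assume that
$\lambda-\mu\in L$, since otherwise all three weight spaces are zero. Take
$\delta=(\lambda-\mu)+\eps_i+\eps_j$. Then
$N(x^\delta\cdot\ch M(\lambda,J))$ is a Lorentzian quadratic, and rows and
columns $i,j$ of its Hessian form the matrix
\[
\begin{pmatrix}
\dim M(\lambda,J)_{\mu+\eps_i-\eps_j} & \dim M(\lambda,J)_\mu\\
\dim M(\lambda,J)_\mu & \dim M(\lambda,J)_{\mu-\eps_i+\eps_j}
\end{pmatrix}.
\]
This matrix has nonnegative entries and is not positive definite, so its
determinant is at most zero.
\end{proof}

\begin{remark}
The same induction handles skew shapes. Given a partition
$\sigma\in\N^k$, replace $\kappa_i$ by $\kappa_i-\sigma_i$ on the right
side of~\eqref{EF} and in the definition of $c_i$. In Case~1, a tied index
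$j-1$ now has $c_{j-1}=\frac12q^{2(\sigma_{j-1}-\sigma_j)}c_j\leq\frac12c_j$,
so the estimate there still holds. Nothing else in the induction changes.
For a partition $\kappa\supseteq\sigma$ and $\mu\in\N^m$, the number
$\br{x^\mu}^{m,1}_\kappa$ now tends to the coefficient of $y^{\kappa+\rho}$
in $A_{\sigma+\rho}h_{\mu_1}\cdots h_{\mu_m}$. By Pieri's rule, this is the
coefficient of $x^\mu$ in $s_{\kappa/\sigma}$. Hence
$N(s_{\kappa/\sigma}(x_1,\dots,x_m))$ is Lorentzian. This was conjectured
in \cite{HMMS}, and was proved by other methods in \cite{ND,Zhang}.
\end{remark}

\end{document}
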